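\documentclass{amsproc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hip}{\mathbb{H}}
\newcommand{\esf}{\mathbb{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\nil}{\mathrm{Nil}_3}
\newcommand{\sol}{\mathrm{Sol}_3}
\newcommand{\la}{\looparrowright}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gauss maps, mean curvature and embeddedness]
{Gauss maps, mean curvature and embeddedness of spheres in metric Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

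\begin{abstract}
Let $X$ be a metric Lie group with an algebraic open book decomposition.
A theorem of Meeks, Mira and P\'erez states that a sphere immersed in $X$ is
embedded whenever its left invariant Gauss map is a diffeomorphism. We show
that this statement is false unless $X$ is isomorphic to $\R^3$ or $\Hip^3$.
We give a short proof that it holds in every such $X$ for spheres whose mean
curvature does not change sign. This recovers in full their corollary that
index one spheres of constant mean curvature in $X$ are embedded.
\end{abstract}

\maketitle

\section{Introduction.}

Throughout this paper, $X$ is a \emph{metric Lie group}: a simply connected
Lie group of dimension three that carries a left invariant metric
$\langle\,,\rangle$. We write $\fg=T_eX$ for its Lie algebra and $l_x$ for
the left translation by $x\in X$. Immersions are smooth.

\begin{definition}
Let $f\colon S\la X$ be an oriented immersed surface with unit normal $N$.
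Its \emph{left invariant Gauss map} is
\[
G\colon S\to\esf^2\subset\fg,\qquad G(p)=(dl_{f(p)})_e^{-1}\,N(p).
\]
\end{definition}

By Hadamard's theorem~\cite{had}, a sphere immersed in Euclidean space is
embedded if its Gauss map is a diffeomorphism. One may ask which other
groups $X$ share this property:
\begin{enumerate}
\item[$(\star)$] \emph{Every immersion of a sphere in $X$ whose left
invariant Gauss map is a diffeomorphism is injective.}
\end{enumerate}
The main theorem of Meeks, Mira and P\'erez~\cite[Theorem~1.2]{mmp} asserts
$(\star)$ for all $X$ that admit an \emph{algebraic open book decomposition}
(Definition~\ref{def:book}). Among these groups are $\R^3$, $\Hip^3$,
$\Hip^2\times\R$, $\sol$ and the Heisenberg group $\nil$.

That theorem cannot be proved at its stated strength, because it is false.
In exponential coordinates on $\nil$, the map
\begin{equation}\label{eq:example}
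f_0(x,y,w)=\Big(x,\;y,\;\frac{3w-4w^3}{15}\Big),\qquad x^2+y^2+w^2=1,
\end{equation}
is an immersed sphere with a circle of double points, and its left invariant
Gauss map is a diffeomorphism (Proposition~\ref{prop:nil}). The faulty step
of~\cite{mmp} is identified in Remark~\ref{rem:gap}. By rescaling this one
example we determine exactly when $(\star)$ holds.

\begin{theorem}\label{thm:class}
A metric Lie group has property $(\star)$ if and only if it is isomorphic to
$\R^3$ or to $\Hip^3$.
\end{theorem}

Some additional hypothesis is therefore unavoidable. The next result
restores the conclusion of~\cite{mmp} for all the groups considered there,
and for all their left invariant metrics.

\begin{theorem}\label{thm:main}
Suppose that $X$ admits an algebraic open book decomposition. Let
$f\colon S\la X$ be an immersed sphere whose left invariant Gauss map is
bijective and whose mean curvature function does not change sign. Then $f$
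is an embedding.
\end{theorem}

The extra hypothesis costs nothing in the intended application. Meeks, Mira,
P\'erez and Ros~\cite[Theorem~4.1]{mmpr} proved that $G$ is a diffeomorphism
for each constant mean curvature sphere in a metric Lie group whose stability
operator has index one. Hence Theorem~\ref{thm:main} gives
\cite[Corollary~1.3]{mmp} with no change in its hypotheses.

\begin{corollary}\label{cor:cmc}
If $X$ admits an algebraic open book decomposition, then all index one
spheres of constant mean curvature in $X$ are embedded.
\end{corollary}

The closest earlier results, and the ideas that we take from them, are as
follows.
\begin{enumerate}[(1)]
\item Daniel and Mira~\cite[Proposition~5.4]{dm} proved that a constant mean
curvature sphere in the standard $\sol$ is embedded if its Gauss map is a
diffeomorphism. Their proof relies on ambient reflections. We use their
observation that bijectivity of $G$ leaves only two critical points to
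certain coordinate functions. The same observation underlies the
Transversality Lemma in~\cite{mmp}.
\item The description of the sphere as a union of two graphs in the direction
of the binding is due to~\cite{mmp}, where it is obtained from the
Poincar\'e--Hopf theorem, several perturbations and analytic approximation.
We obtain it directly by taking the convex hull of a planar projection, in
the spirit of the classical height function proof of Hadamard's theorem. The
usual comparison principle for Killing graphs then separates the two graphs.
No result of~\cite{mmp} is used.
\item The failure of $(\star)$ for $\mathrm{SU}(2)$ was noted
in~\cite[Remark~3.5]{mmp}, on the basis of examples by Torralbo~\cite{tor}.
The rescaling in our proof of Theorem~\ref{thm:class} is the standard
contraction of a Lie algebra to the Heisenberg algebra. Limits of this kind
also appear in~\cite{mmp,mp}.
\end{enumerate}

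Section~\ref{sec:background} sets up the coordinates in which we work.
Theorem~\ref{thm:main} is proved, in a more precise form, in
Section~\ref{sec:embedded}. Section~\ref{sec:examples} contains the
counterexample and the proof of Theorem~\ref{thm:class}, and does not depend
on Section~\ref{sec:embedded}.

\section{Semidirect products, open books and the Gauss map.}
\label{sec:background}

The material in this section is known; see~\cite{mp,mil}. We include the
short proofs of the facts that we need.

\begin{definition}[\cite{mp}]\label{def:book}
An \emph{algebraic open book decomposition} of $X$ consists of a 1-parameter
subgroup $\Gamma$, called the \emph{binding}, and a foliation
$\{L(\theta)\}_{\theta\in[0,2\pi)}$ of $X-\Gamma$ for which each set
$L(\theta)\cup\Gamma\cup L(\theta+\pi)$, $0\le\theta<\pi$, is a
two-dimensional subgroup.
\end{definition}

\subsection{Semidirect products.}
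For a real $2\times2$ matrix $A$, the group $\R^2\rtimes_A\R$ is
$\R^2\times\R$ with the product
\[
(\mathbf p,z)*(\mathbf p',z')=(\mathbf p+e^{zA}\mathbf p',\,z+z').
\]
Since $X$ is simply connected, it is isomorphic to $\R^2\rtimes_A\R$ as soon
as $\fg$ contains a two-dimensional abelian ideal $V$ and a vector
$e_3\notin V$ such that $\ad_{e_3}|_V$ has matrix $A$ in some basis. The
choices $A=0$ and $A=I_2$ give the groups $\R^3$ and $\Hip^3$.

\begin{lemma}\label{lem:algebra}
\mbox{}
\begin{enumerate}[(1)]
\item If $X$ admits an algebraic open book decomposition, then $X$ is
isomorphic to $\R^2\rtimes_A\R$ with $A$ upper triangular.
\item If every plane in $\fg$ is a subalgebra, then $X$ is isomorphic to
$\R^3$ or $\Hip^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\xi\in\fg-\{0\}$ lies in three different two-dimensional
subalgebras. The endomorphism of the plane $\fg/\R\xi$ induced by $\ad_\xi$
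then has three eigenlines, so it is multiplication by some $c\in\R$.

If $c\neq0$, then $\ad_\xi-c\,\mathrm{Id}$ has image $\R\xi$, and its kernel
$V$ is a plane not containing $\xi$. By the Jacobi identity, $[V,V]$ lies in
the $2c$-eigenspace of $\ad_\xi$, which is zero. Thus $V$ is an abelian
ideal, and $e_3=\xi/c$ gives $A=I_2$.

If $c=0$, then $[\eta,\xi]=\chi(\eta)\xi$ for a linear form $\chi$ on $\fg$.
This form vanishes on $W=\R\xi+[\fg,\fg]$, again by the Jacobi identity. Also
$\dim W\le2$, because the brackets of the two-dimensional algebra $\fg/\R\xi$
span at most a line. Any plane $V$ with $W\subset V\subset\ker\chi$ is an
abelian ideal, and $A$ is upper triangular in a basis of $V$ that starts with
$\xi$.

For item~(1), let $\xi$ generate the binding. The subgroups of the
decomposition meet pairwise only in $\Gamma$, so their Lie algebras are
different, and the above applies. For item~(2), if $\fg$ is not abelian, pick
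$\xi,\eta$ with $[\xi,\eta]=\alpha\xi+\beta\eta\neq0$. After exchanging $\xi$
and $\eta$ if necessary we have $\beta\ne0$, and we are in the case
$c=\beta\neq0$.
\end{proof}

\subsection{Adapted coordinates.}\label{sub:coord}
Let $X=\R^2\rtimes_A\R$ with
$A=\left(\begin{smallmatrix}a&b\\0&\mu\end{smallmatrix}\right)$, endowed with
any left invariant metric. In the coordinates $(x,y,z)$, the columns of
$e^{zA}$ together with $\partial_z$ form a left invariant frame. Replace $z$
by
\[
t=\int_0^z e^{\mu s}\,ds,
\]
which ranges over an open interval $J$. In the coordinates
$(x,y,t)\in\R^2\times J$ the frame becomes
\begin{equation}\label{eq:frame}
E_1=e^{az}\partial_x,\qquad
E_2=(e^{zA})_{12}\,\partial_x+e^{\mu z}\partial_y,\qquad
E_3=e^{\mu z}\partial_t .
\end{equation}
The purpose of this change is that $\partial_y$ and $\partial_t$ now carry
the same factor. The maps $(x,y,t)\mapsto(x+s,y,t)$ are left translations, so
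the coefficients of the metric do not depend on $x$. We write
$\Pi(x,y,t)=(y,t)\in\R^2$.

\subsection{The Gauss map in a left invariant frame.}\label{sub:gauss}
Let $f\colon S\la X$ be an oriented surface in an arbitrary metric Lie group.
By a \emph{conormal} of $f$ we mean a smooth field $\lambda$ of covectors
along $f$ that is a positive multiple of $\langle N,\cdot\rangle$ at each
point. Given a left invariant frame $E_1,E_2,E_3$, not necessarily
orthonormal, put
\begin{equation}\label{eq:nu}
\nu=(\nu_1,\nu_2,\nu_3)=
\frac{(\lambda(E_1),\lambda(E_2),\lambda(E_3))}
{|(\lambda(E_1),\lambda(E_2),\lambda(E_3))|}\colon S\to\esf^2\subset\R^3 .
\end{equation}
Then $\nu=T(G)/|T(G)|$, where $T\colon\fg\to\R^3$ is the linear isomorphism
with components $\langle\,\cdot\,,E_j(e)\rangle$. Hence $G$ is bijective, or
a diffeomorphism, exactly when $\nu$ is. In particular, neither property
depends on the left invariant metric.

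\section{Convex projections and embeddedness of spheres.}
\label{sec:embedded}

Let $H$ denote the mean curvature function, with the convention that $HN$ is
the mean curvature vector. If $H$ does not change sign, we can orient the
surface so that $H\le0$. In view of Lemma~\ref{lem:algebra},
Theorem~\ref{thm:main} is therefore contained in the following statement.

\begin{theorem}\label{thm:graphs}
Let $X$ and $\Pi$ be as in Subsection~\ref{sub:coord}, and let
$f\colon S\la X$ be an oriented immersed sphere with bijective left invariant
Gauss map. Put $\pi=\Pi\circ f$ and
$S_\pm=\{\pm\langle N,\partial_x\rangle>0\}\subset S$. Then:
\begin{enumerate}[(1)]
\item $D=\pi(S)$ is a compact convex disk, and $f$ maps $\overline{S_\pm}$
homeomorphically onto a graph $x=u_\pm(y,t)$ over $D$. The functions $u_\pm$
are continuous on $D$, smooth on $\Int D$ and equal on $\partial D$.
\item If $H\le0$, then $u_+>u_-$ on $\Int D$ and $f$ is an embedding.
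\end{enumerate}
\end{theorem}

\begin{proof}
Define $\nu$ by means of the frame~\eqref{eq:frame}. It is a continuous
bijection between spheres, hence a homeomorphism. Thus $S_\pm=\{\pm\nu_1>0\}$
are open disks with common boundary $C=\{\nu_1=0\}$. On these disks $f$ is
transverse to $\partial_x$, so $\pi$ is a local diffeomorphism there.

Let $v=(v_1,v_2)\in\R^2$ be a unit vector. On the frame~\eqref{eq:frame}, the
form $v_1\,dy+v_2\,dt$ takes the values $e^{\mu z}(0,v_1,v_2)$. Consequently,
the critical points of the function $v\cdot\pi\colon S\to\R$ are precisely
the two points $\nu^{-1}(\pm(0,v_1,v_2))$. One of them must be its only
maximum point, which we call $m(v)$, and the other its only minimum point,
which is $m(-v)$. It follows that
\[
C=\{m(v)\mid |v|=1\}.
\]

Let $D$ be the convex hull of $\pi(S)$. It is compact, it has nonempty
interior, and $\pi(C)\subset\partial D$ by the last formula. Any
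$q\in\partial D$ maximizes over $D$ the scalar product with some unit vector
$v$. If we write $q$ as a convex combination of points of $\pi(S)$ with
positive weights, then each of these points is also a maximizer, and so
equals $\pi(m(v))$. Hence $q=\pi(m(v))$ and $\pi^{-1}(q)=\{m(v)\}$. This
proves that
\begin{equation}\label{eq:boundary}
\pi^{-1}(\partial D)=C\qquad\text{and}\qquad
\pi\colon C\to\partial D\ \text{ is bijective.}
\end{equation}

By~\eqref{eq:boundary}, $\pi$ maps $S_\pm$ into $\Int D$. It does so
properly, since the preimage in $S_\pm$ of a compact set $K\subset\Int D$ is
the compact set $\pi^{-1}(K)\cap\overline{S_\pm}$. Being a proper local
diffeomorphism, $\pi\colon S_\pm\to\Int D$ is a covering map. As $S_\pm$ is
connected and $\Int D$ is convex, it is a diffeomorphism. Therefore
$\pi\colon\overline{S_\pm}\to D$ is a continuous bijection, hence a
homeomorphism. Item~(1) follows, with
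$u_\pm=x\circ f\circ(\pi|_{\overline{S_\pm}})^{-1}$.

We now prove item~(2). Let $\mathcal H(u)$ be the mean curvature of a graph
$x=u(y,t)$ with respect to the unit normal that has positive product with
$\partial_x$. Since the metric does not depend on $x$,
\[
\mathcal H(u)=-\frac12\operatorname{div}\frac{\nabla(x-u)}{|\nabla(x-u)|}
=\sum_{i,j}a^{ij}(y,t,du)\,u_{ij}+a^0(y,t,du),
\]
with smooth coefficients and $(a^{ij})$ positive definite. This normal is $N$
on $S_+$ and $-N$ on $S_-$, so $H\le0$ gives
$\mathcal H(u_+)\le0\le\mathcal H(u_-)$. Put $\varphi=u_+-u_-$. Integrating
the linearization of $\mathcal H$ along the segment from $u_-$ to $u_+$, we
obtain
\[
\mathcal L\varphi=\mathcal H(u_+)-\mathcal H(u_-)\le0\quad\text{on }\Int D,
\qquad \varphi=0\quad\text{on }\partial D,
\]
where $\mathcal L$ is a linear elliptic operator with smooth coefficients on
$\Int D$ and no term of order zero.

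Suppose that $\varphi\le0$ at some point of $\Int D$. Then $\varphi$ attains
its minimum in $\Int D$. By the strong maximum principle
\cite[Theorem~3.5]{gt}, applied on small disks, $\varphi$ is constant, and so
$\varphi\equiv0$. Choose points $q_n\in\Int D$ that converge to some
$q\in\partial D$. The two preimages of $q_n$ under $\pi$ have the same image
under $f$, and by item~(1) both converge to the single point $\pi^{-1}(q)$.
This is impossible, because an immersion is locally injective.

Hence $u_+>u_-$ on $\Int D$. Together with~\eqref{eq:boundary}, this shows
that $f$ is injective on every fiber of $\pi$, and so on $S$.
\end{proof}

\section{Self-intersecting spheres whose Gauss map is a diffeomorphism.}
\label{sec:examples}

We represent $\nil$ as $\R^3$ with the product
\[
(x,y,z)*(x',y',z')=(x+x',\,y+y',\,z+z'+xy'-yx').
\]
Every plane that contains the $z$-axis is a subgroup, so the half-planes
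bounded by this axis form an algebraic open book decomposition. A left
invariant frame is
\begin{equation}\label{eq:nilframe}
E_1=\partial_x-y\,\partial_z,\qquad E_2=\partial_y+x\,\partial_z,\qquad
E_3=\partial_z .
\end{equation}

\begin{proposition}\label{prop:nil}
The map $f_0\colon\esf^2\to\nil$ given by~\eqref{eq:example} is an immersion
that is not injective, and its left invariant Gauss map is a diffeomorphism.
\end{proposition}

\begin{proof}
Write $\zeta=x+iy$ and $h(w)=(3w-4w^3)/15$, so that
$f_0(\zeta,w)=(\zeta,h(w))$ and $h'(w)=(1-4w^2)/5$. A nonzero vector in the
kernel of $df_0$ would be parallel to $\partial_w$. This direction is tangent
to $\esf^2$ only where $w=0$, and $h'(0)\neq0$. Thus $f_0$ is an immersion.
It is not injective, since
\[
f_0\big(\zeta,\tfrac{\sqrt3}{2}\big)=f_0\big(\zeta,-\tfrac{\sqrt3}{2}\big)
=(\zeta,0)\qquad\text{whenever }|\zeta|=\tfrac12 .
\]

The covector field $\lambda=h'(w)(x\,dx+y\,dy)+w\,dz$ along $f_0$ has no
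zeros, and its pullback to $\esf^2$ is $h'(w)(x\,dx+y\,dy+w\,dw)=0$. So
$\lambda$ is a conormal for one of the two orientations.
From~\eqref{eq:nilframe},
\[
\lambda(E_1)+i\lambda(E_2)=(h'(w)+iw)\,\zeta,\qquad \lambda(E_3)=w .
\]
The length $\rho>0$ of this vector of $\C\times\R$ depends only on $w$:
\[
\rho^2=(h'(w)^2+w^2)(1-w^2)+w^2=\frac{1+41w^2-w^4-16w^6}{25}.
\]
The map~\eqref{eq:nu} is therefore
\[
\nu(\zeta,w)=\big(k(w)\,\zeta,\;g(w)\big),\qquad
k=\frac{h'+iw}{\rho},\qquad g=\frac{w}{\rho}.
\]
The functions $k,g$ are smooth on a neighborhood of $[-1,1]$, and $k$ has no
zeros. Moreover, $g(\pm1)=\pm1$ and
\[
g'=\frac{\rho^2-\frac w2(\rho^2)'}{\rho^3}=\frac{1+w^4+32w^6}{25\rho^3}>0 .
\]
Thus $g$ is a diffeomorphism of $[-1,1]$. Since $|k|^2(1-w^2)=1-g^2$, the
formula
\[
(\eta,s)\mapsto\Big(\frac{\eta}{k(g^{-1}(s))},\;g^{-1}(s)\Big)
\]
defines a smooth map $\esf^2\to\esf^2$, and this map is the inverse of $\nu$.
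\end{proof}

Proposition~\ref{prop:nil} already disproves \cite[Theorem~1.2]{mmp}. We next
carry the example over to the other groups.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose first that $X=\R^2\rtimes_A\R$ with $A=\mu I_2$, $\mu\in\{0,1\}$. The
frame~\eqref{eq:frame} is then $e^{\mu z}$ times the coordinate frame of
$\R^2\times J\subset\R^3$. So $\nu$ is the Euclidean Gauss map in the
coordinates $(x,y,t)$, and $(\star)$ follows from Hadamard's theorem.

Now suppose that $X$ is isomorphic to neither $\R^3$ nor $\Hip^3$. By
Lemma~\ref{lem:algebra}, some plane in $\fg$ is not a subalgebra. Hence $\fg$
has a basis of the form $e_1$, $e_2$, $e_3=\frac12[e_1,e_2]$, which we use to
identify $\fg$ with $\R^3$. By the Baker--Campbell--Hausdorff formula, the
left invariant field $Y_j$ with value $e_j$ at the identity is given in
exponential coordinates near $0$ by
\[
Y_j(\xi)=e_j+\tfrac12[\xi,e_j]+R_j(\xi),
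\]
where $R_j$ is smooth and vanishes at $0$ together with its differential.

Fix a ball $B\subset\R^3$ that contains $f_0(\esf^2)$, and let
$\delta_\ve(x,y,z)=(\ve x,\ve y,\ve^2z)$. For small $\ve>0$, the map
$\Phi_\ve=\exp\circ\,\delta_\ve$ is a diffeomorphism from $B$ onto an open
subset of $X$. So $f_\ve=\Phi_\ve\circ f_0$ is an immersion that is not
injective.

Put $(n_1,n_2,n_3)=(1,1,2)$. The pullback by $\Phi_\ve$ of the left invariant
frame $\{\ve^{n_j}Y_j\}$ is
\[
E_j^\ve(p)=e_j+\tfrac12\ve^{n_j}\delta_\ve^{-1}[\delta_\ve p,e_j]
+\ve^{n_j}\delta_\ve^{-1}R_j(\delta_\ve p),\qquad p=(x,y,z)\in B .
\]
We estimate these terms in the norm of $C^1(B)$. The last one is $O(\ve)$,
because $R_j\circ\delta_\ve=O(\ve^2)$ and
$\ve^{n_j}\delta_\ve^{-1}=O(1/\ve)$. Since
$\ve^2\delta_\ve^{-1}=\operatorname{diag}(\ve,\ve,1)$, the middle term is
$O(\ve)$ for $j=3$, while for $j=1,2$ it equals
\[
\tfrac12\operatorname{diag}(\ve,\ve,1)\,[xe_1+ye_2+\ve ze_3,\,e_j]=
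\begin{cases}-y\,e_3+O(\ve),&j=1,\\ \phantom{-}x\,e_3+O(\ve),&j=2.\end{cases}
\]
Hence $\{E_j^\ve\}$ converges in $C^1(B)$ to the frame~\eqref{eq:nilframe} as
$\ve\to0$.

Let $\lambda$ be the conormal of $f_0$ used in Proposition~\ref{prop:nil}.
The map~\eqref{eq:nu} associated with $f_\ve$ and $\{\ve^{n_j}Y_j\}$ is the
normalization of $(\lambda(E_1^\ve),\lambda(E_2^\ve),\lambda(E_3^\ve))$. It
therefore converges in $C^1$ to the diffeomorphism $\nu$ of that proposition.
Diffeomorphisms form an open subset of $C^1(\esf^2,\esf^2)$, so the left
invariant Gauss map of $f_\ve$ is a diffeomorphism for small $\ve$. Thus
$(\star)$ fails in $X$.
\end{proof}

\begin{remark}\label{rem:gap}
The error in~\cite{mmp} lies in the proof of item~(2) of Theorem~3.4. For $A$
diagonal, each horizontal section of the sphere is shown there to be a
bigraph over both coordinate axes, and this is taken to imply that the
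section is embedded. The other groups are then treated as limits of these.
To see that the implication fails, consider for small $\ve>0$ the closed
immersed curve
\[
\theta\mapsto(\cos\theta+\ve\sin3\theta,\;\cos\theta-\ve\sin3\theta).
\]
Each coordinate is $C^2$-close to $\cos\theta$ and so has exactly two
critical points, which makes the curve a bigraph over both axes. However,
$\theta=\pi/3$ and $\theta=-\pi/3$ give the same point. Likewise, the two
sheets in item~(1) of that theorem are disjoint in $S$, as in
Theorem~\ref{thm:graphs}, but their images in $X$ may cross.
\end{remark}

\begin{remark}
It is asked in~\cite[Remark~3.7]{mmp} whether $(\star)$, or its analogue for
the right invariant Gauss map, holds in all Lie groups diffeomorphic to
$\R^3$. The inversion $x\mapsto x^{-1}$ exchanges the two versions, so
Theorem~\ref{thm:class} answers both in the negative. The conjecture,
recalled in~\cite{mmp}, that constant mean curvature spheres in all such
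groups are embedded is not settled here. Theorem~\ref{thm:main} suggests the
following question, which is relevant to it: \emph{if $X$ is diffeomorphic to
$\R^3$, must a sphere in $X$ be embedded when its left invariant Gauss map is
a diffeomorphism and its mean curvature never vanishes?}
\end{remark}

\end{document}
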